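\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\fh{\mathfrak{h}}
\def\tX{\tilde X}
\def\tC{\widetilde C}
\def\Zc{Z_{\mathrm{coh}}}
\def\red{\mathrm{red}}
\def\RHS{$\mathbb{Q}HS^3$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\title[The delta invariant of curves on normal surfaces]
{The delta invariant of curves on normal surfaces: Poincar\'e series and lattice cohomology}
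\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the delta invariant of reduced curve germs on an arbitrary normal surface singularity.
For the generic curve of any embedded type, and for every curve after an explicit number of
blow-ups, it is the Legendre transform of the Hilbert function of the surface. We also prove that
the embedded topological type determines the delta invariant throughout a homology class of the
link if and only if the reduced lattice cohomology of that class vanishes. This happens for all
classes exactly when the singularity is rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article concerns the delta invariant of a reduced curve germ on a normal surface singularity,
and how much of it can be seen from the ambient surface. For rational singularities,
Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi computed it from embedded
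topological data, first by vanishing theorems~\cite{I} and then through Poincar\'e series~\cite{II}.
They asked what happens in general. Here we make no assumption on the singularity, on its link, or
on the divisor class of the curve.

\subsection{}\label{ss:intro}
Let $(X,0)$ be a complex normal surface singularity with link $\Sigma$ and geometric genus $p_g$.
Let $\pi:\tX\to X$ be a good resolution, with dual graph $\Gamma$ and exceptional curve
$E=\bigcup_{v\in V}E_v$, where $E_v$ has genus $g_v$. We write $L=\ZZ\langle E_v\rangle_v$ and
$L'=\ZZ\langle E_v^*\rangle_v$, where $(E_u^*,E_v)=-\delta_{uv}$. The group $H=L'/L$ is the torsion
of $H_1(\Sigma,\ZZ)$. The cycle $Z_K\in L'$ is defined by $(Z_K,E_v)=E_v^2+2-2g_v$, and
$\chi(x)=-(x,x-Z_K)/2$. For $h\in H$, let $L'_h$ be the corresponding coset, let $s_h$ be its
smallest element in the Lipman cone $\cS'=\NN\langle E_v^*\rangle_v$, and put
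\[
m_h:=\min\{\chi(x): x\in L'_h\}.
\]

A \emph{curvette} is a smooth disc in $\tX$ transversal to $E$ at a smooth point of $E$.
A \emph{type} is a pair $(\pi,\ell')$ with $0\neq\ell'=\sum_va_vE_v^*\in\cS'$. A reduced curve
$(C,0)\subset(X,0)$ has this type if its strict transform $\tC$ is a disjoint union of curvettes,
$a_v$ of which meet $E_v$. We then write $\ell'_C=\ell'$. Every reduced curve has a type, and curves
of the same type are embedded topologically equivalent. The \emph{class} of $C$, or of its type, is
$h=[-\ell'_C]$. With this sign, $h$ is the homology class of the link of $C$. We set
\[
\delta_\Gamma(C):=\chi(-\ell'_C)-m_h .
\]
A type is \emph{large} if $a_v\geq 2g_v-E_v^2$ for all $v$. Each class contains large types.

The result we extend is \cite[Theorem 6.1]{II}: if $(X,0)$ is rational, then
\begin{equation}\label{eq:rational}
\delta(C)=\kappa_X(C)=\chi(-\ell'_C)-\chi(s_h).
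\end{equation}
Here $\kappa_X(C)$ is the value of the equivariant Hilbert function of $X$ at $Z_K+\ell'_C$.

\subsection{Motivation (I)}
The difference $A_{X,0}(C)=\chi(-\ell'_C)-\delta(C)$ is the local term in Blache's Riemann--Roch
formula for normal surfaces~\cite{Blache}. It is topological on rational singularities
by~\eqref{eq:rational}, and it is not topological on $\{x^2+y^3+z^7=0\}$ by \cite[\S7.3]{II}.
Question~1 of \cite{II} can be put as follows.

\begin{question}\label{q:1}
On which singularities are $\delta(C)$ and $A_{X,0}(C)$ determined by the type of~$C$?
\end{question}

\subsection{Motivation (II)}
On a rational singularity the Poincar\'e series of an embedded curve is topological, by a theorem
of Campillo, Delgado and Gusein-Zade~\cite{CDG}. This is the starting point of \cite{II}, see also
\cite{III}. Beyond the rational case, Baja, L\'aszl\'o and N\'emethi~\cite{BLN} gave formulae for
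the delta invariant of $\mathbb Q$-Cartier curves when $\Sigma$ is a rational homology sphere (\RHS).
For arbitrary curves there remains Question~3 of \cite{II}.

\begin{question}\label{q:2}
Which invariants of $C$ can be recovered from the Poincar\'e series, or Hilbert function, of $X$?
Is $\delta(C)$ among them?
\end{question}

\subsection{Main Results}
The results come in three parts.
\medskip

{\bf Part I}. \ Let $\fh(l)=\dim\cO_{X,0}/H^0(\tX,\cO_{\tX}(-l))$ be the Hilbert function of the
divisorial filtration, and let $\fh_C$ be the Hilbert function of $C$. Suppose that the $i$-th
branch of $\tC$ meets $E_{v(i)}$. Theorem~\ref{thm:legendre} answers Question~\ref{q:2} with the
formulae
\begin{align}
\label{eq:intro1}\delta(C)&=\max_{l\in L,\ l\geq0}\ \{-(\ell'_C,l)-\fh(l)\},\\
\label{eq:intro2}\fh_C(\nu)&=\min_{l\in L,\ l\geq0}\ \Big\{\fh(l)+\sum_i(\nu_i-l_{v(i)})_+\Big\},
\end{align}
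where $t_+=\max\{t,0\}$. They hold for the generic curve of every type. They hold for \emph{every}
curve whose strict transform misses the cohomological cycle $\Zc$. This condition is empty for
rational singularities, and it can always be arranged by an explicit number of blow-ups.

The closest earlier result is due to Nagy and N\'emethi~\cite{NN2}. For \RHS\ links they obtained a
formula of the same shape for $h^1(\cO_Z(D))$, where $D$ is a generic effective divisor on a cycle
$Z$, and they also treated twists by bundles without fixed components. We need the opposite sign of
$D$ and all intermediate jets, and our proof does not use Abel maps.
\medskip

{\bf Part II}. \ Let $\rho_h$ be the rank of the reduced lattice cohomology $\HH^0_\red(\Gamma,h)$.
Theorem~\ref{thm:range} provides an integer $e_h$, depending only on $X$ and $h$, such that every
curve of class $h$ satisfies
\begin{equation}\label{eq:intro3}
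\delta_\Gamma(C)-p_g\ \leq\ \delta(C)\ \leq\ \delta_\Gamma(C)-p_g+e_h .
\end{equation}
On each large type of class $h$, every integer of this interval occurs. Moreover,
\begin{equation}\label{eq:intro4}
\min\{1,\rho_h\}\ \leq\ e_h\ \leq\ \min\{p_g,\rho_h\}.
\end{equation}
For weighted homogeneous singularities with \RHS\ link one has $e_h=\rho_h$.

Several ingredients here are known as statements about line bundles. For \RHS\ links, the minimum of
$h^1$ in a given Chern class was found by Nagy and N\'emethi~\cite{NN1}, and Nagy~\cite{Nagy} proved
that the values of $h^1$ form an interval. We give a short proof of what we need for all links.
The bound $e_h\leq\rho_h$ is a form of N\'emethi's path estimate \cite[\S6]{N08}. The new point is
the lower bound in \eqref{eq:intro4}: non-trivial lattice cohomology forces $\delta$ to vary, for
every analytic structure.
\medskip

{\bf Part III}. \ Theorem~\ref{thm:main} answers Question~\ref{q:1} class by class:
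\begin{equation}\label{eq:intro5}
\text{$\delta$ is constant on every type of class $h$}\quad\Longleftrightarrow\quad
\HH^0_\red(\Gamma,h)=0 .
\end{equation}
In that case $\delta(C)=\chi(-\ell'_C)-\chi(s_h)-p_g$. For \RHS\ links this number equals
$\kappa_X(C)-p_g$, and the condition says that the reduced Heegaard Floer homology of $\Sigma$
vanishes in the corresponding spin$^c$ structure. So \eqref{eq:rational}, corrected by $p_g$, holds
in every class in which $\delta$ depends only on the type.

The condition holds for all $h$ if and only if $X$ is rational; compare N\'emethi's
characterizations of rationality in \cite{N08,N17}. It also holds for every $h\neq0$ on a minimally
elliptic singularity.

One might hope to refine \eqref{eq:intro5} to a criterion for each single type, large or not, and to
replace \eqref{eq:intro4} by an equality. Section~\ref{ex:cones} shows that neither can be done in
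terms of $\Gamma$ and $\fh$.

\subsection{Organization}
Section~\ref{sec:prelim} collects background material. Section~\ref{sec:excess} introduces an
invariant of divisor classes which measures the position of $\delta(C)$ in \eqref{eq:intro3}.
Part~I is proved in section~\ref{sec:formula}. Section~\ref{sec:values} compares the new invariant
with lattice cohomology, and section~\ref{sec:appl} deduces Parts~II and~III. Examples are given in
section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cycles and line bundles}
We regard $\tX$ as a germ along $E$, so $H^i(\cL)$ means $(R^i\pi_*\cL)_0$. We write $\cO$ and
$\omega$ for its structure sheaf and canonical sheaf, and $|l|$ for the support of a cycle $l$.
Note that $\chi(x)=\chi(Z_K-x)$, hence $m_h=m_{[Z_K]-h}$.

For a line bundle $\cL$ define $x(\cL)\in L'$ by $\deg\cL|_{E_v}=-(x(\cL),E_v)$. Thus
$x(\cO(-l))=l$, $x(\omega)=Z_K$ and $x(\cO(-\tC))=-\ell'_C$. The \emph{class} of $\cL$ is
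$h=[x(\cL)]$. For $y\in L'_h$ we put
\[
\cL_y:=\cL(x(\cL)-y),\qquad\text{so that } x(\cL_y)=y .
\]
For $0<l\in L$ the Riemann--Roch theorem reads
\begin{equation}\label{eq:RR}
\chi(\cL_y|_l)=\chi(y+l)-\chi(y).
\end{equation}
We use the following standard facts.
\begin{itemize}
\item The map $H^1(\cL)\to H^1(l,\cL)$ is onto, and it is bijective for $l\gg0$.
\item Serre duality holds on $l$, with dualizing sheaf $\omega_l=\omega(l)|_l$.
\item (Grauert--Riemenschneider) If $x(\cL)\in Z_K+\cS'$, then $H^1(\cL)=0$.
\end{itemize}
The \emph{cohomological cycle} $\Zc$ is the smallest cycle $Z\geq0$ with $h^1(\cO_Z)=p_g$
\cite[\S4.8]{Reid}. By Laufer's duality~\cite{Laufer}, it is the maximum of the polar cycles of the
holomorphic $2$-forms on $\tX\setminus E$.

\subsection{Hilbert functions}
For $0\leq l\in L$ let $\cF(l)=H^0(\cO(-l))\subset\cO_{X,0}$ and $\fh(l)=\dim\cO_{X,0}/\cF(l)$.
For \RHS\ links, $\fh$ is the counting function of the $0$-part of the analytic Poincar\'e series
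$P(\mathbf t)$, see \cite[\S2]{II}.

Let $C$ have $r$ branches, with order functions $\ord_1,\dots,\ord_r$. For $\nu\in\NN^r$ put
\[
\cF_C(\nu)=\{f\in\cO_{X,0}:\ord_if\geq\nu_i\text{ for all }i\},\qquad
\fh_C(\nu)=\dim\cO_{X,0}/\cF_C(\nu).
\]
The function $\fh_C$ determines the Poincar\'e series and the value semigroup of $C$. With
$|\nu|=\sum_i\nu_i$ one has
\begin{equation}\label{eq:deltasup}
\delta(C)=\max_\nu\,\{|\nu|-\fh_C(\nu)\}.
\end{equation}
The conductor has colength at most $2\delta(C)$ in the normalization \cite[Ch.~IV]{Serre}. Hence,
with $1_i$ the $i$-th basis vector,
\begin{equation}\label{eq:conductor}
\fh_C(\nu+1_i)=\fh_C(\nu)+1\qquad\text{whenever }\nu_i\geq2\delta(C).
\end{equation}

\subsection{Lattice cohomology}\label{ss:lattice}
We recall the construction of \cite[\S3]{N08}. Put
\[
c_g(d)=\begin{cases}0& \text{if } d<0,\\ \lfloor d/2\rfloor+1&\text{if } 0\leq d\leq 2g-2,\\
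d+1-g&\text{if } d>2g-2.\end{cases}
\]
By Riemann--Roch and Clifford's theorem, this is the largest value of $h^0$ for a line bundle of
degree $d$ on a smooth curve of genus $g$.

Regard $L'_h$ as the vertex set of a cubical complex. A vertex $y$ has weight $\chi(y)$. The edge
$[y,y+E_v]$ has \emph{degree} $d=-(y,E_v)$ and weight
\[
w(y,y+E_v)=\chi(y)+c_{g_v}(d).
\]
Since $\chi(y+E_v)-\chi(y)=d+1-g_v$, an edge weighs at least as much as each of its ends, and
\begin{equation}\label{eq:weights}
w(y,y+E_v)=\chi(y)\ \text{ if } d<0,\qquad w(y,y+E_v)=\chi(y+E_v)\ \text{ if } d>2g_v-2 .
\end{equation}
A higher cube has the largest weight of its edges. For $n\in m_h+\NN$ let $S_n$ be the union of the
cubes of weight at most $n$. Then
\[
\HH^i_\red(\Gamma,h)=\bigoplus_n\widetilde H^i(S_n,\ZZ),\qquad
\rho_h=\rank\HH^0_\red(\Gamma,h)=\sum_n\big(b_0(S_n)-1\big).
\]
These groups are finitely generated and do not depend on the good resolution~\cite{N08}. The class
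$h$ corresponds to the spin$^c$ structure $\mathfrak s_h$ given by the characteristic elements
$-Z_K+2y$, $y\in L'_h$.

\section{The excess of a divisor class}\label{sec:excess}

\subsection{Definition and first properties}
In this subsection the resolution need not be good. Let $\cL$ be a line bundle of class $h$. The
spaces $H^0(\cL_y)$ decrease as $y$ increases, and we denote their union by $M(\cL)$.

If $y\in-\cS'$, then $H^0(\cL_y)=M(\cL)$. Indeed, a meromorphic section of $\cL_y$ with polar cycle
$A>0$ gives a non-zero section of $\cL_y(A)|_{E_v}$ for each $E_v\subset|A|$. Then
$(A,E_v)\geq(y,E_v)\geq0$ for these $v$, which contradicts $(A,A)<0$. In particular,
\[
q(\cL_y):=\dim M(\cL)/H^0(\cL_y)
\]
is finite for every $y$. The long exact sequence of $0\to\cL_{y+l}\to\cL_y\to\cL_y|_l\to0$ and
\eqref{eq:RR} show that $q(\cL_y)+h^1(\cL_y)-\chi(y)$ does not depend on $y$.

\begin{dfn}
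The \emph{excess} of $\cL$ is
\begin{equation}\label{eq:e}
e(\cL):=q(\cL_y)+h^1(\cL_y)-\chi(y)+m_h\qquad(y\in L'_h\text{ arbitrary}).
\end{equation}
We write $e_h$ for its maximum over all line bundles of class $h$.
\end{dfn}

The excess depends only on the image of $\cL$ in the local divisor class group $\mathrm{Pic}(\tX)/L$.
It is also independent of the resolution, and so is $e_h$. Indeed, let $\beta$ be a blow-up with
exceptional curve $F$. Every line bundle upstairs has the form $\beta^*\cL(kF)$, the pull-back
preserves $q$ and $h^1$, and $\chi(\beta^*y+kF)=\chi(y)+k(k+1)/2$.

Two choices of $y$ will be useful. First, there is a largest $y$ with $H^0(\cL_y)=M(\cL)$, given by
the orders along the $E_v$ of a general element of $M(\cL)$. We call it the \emph{base cycle}
$b=b(\cL)$. The bundle $\cL_b$ has a section vanishing on no component of $E$, so $b\in\cS'$. Also
\begin{equation}\label{eq:eb}
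e(\cL)=h^1(\cL_b)-(\chi(b)-m_h).
\end{equation}
Second, choose $x_0<x_1$ in $L'_h$ with $x_0\in-\cS'$ and $x_1\in Z_K+\cS'$. Such a pair can be found
around any finite subset of $L'_h$. Put $Z=x_1-x_0$. Since $q(\cL_{x_0})=h^1(\cL_{x_1})=0$, we have
$H^0(Z,\cL_{x_0})=M(\cL)/H^0(\cL_{x_1})$ and
\begin{equation}\label{eq:eZ}
e(\cL)=h^0(Z,\cL_{x_0})-\chi(x_1)+m_h=h^1(Z,\cL_{x_0})-\chi(x_0)+m_h .
\end{equation}

\begin{lemma}\label{lem:basic}
One has $0\leq e(\cL)\leq p_g$ and $e(\omega\otimes\cL^{-1})=e(\cL)$. In particular,
$e_{[Z_K]-h}=e_h$.
\end{lemma}

\begin{proof}
For the lower bound take $y$ with $\chi(y)=m_h$ in \eqref{eq:e}. For the upper bound take a section
of $\cL_b$ whose divisor $D$ has no exceptional component. Since $H^1(\cL_b|_D)=0$, this section
induces a surjection $H^1(\cO)\to H^1(\cL_b)$, and \eqref{eq:eb} applies.

Finally, $(\omega\otimes\cL^{-1})_{Z_K-x_1}=\omega(Z)\otimes\cL_{x_0}^{-1}$. Apply \eqref{eq:eZ} to
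the pair $Z_K-x_1<Z_K-x_0$ and use Serre duality on $Z$.
\end{proof}

The symmetry in the lemma corresponds to that of $A_{X,0}$ in \cite{Blache}.

\subsection{The excess of a curve}

\begin{prop}\label{prop:curve}
For every reduced curve $C$ on $X$,
\[
\delta(C)=\delta_\Gamma(C)-p_g+e(\cO(-\tC)).
\]
If $(\pi,\ell')$ is a large type of class $h$, then every line bundle of class $h$ agrees, up to a
twist by $L$, with $\cO(-\tC)$ for some curve $C$ of this type.
\end{prop}

\begin{proof}
Since $\tC$ is the normalization of $C$, the sequence $0\to\cO(-\tC)\to\cO\to\cO_{\tC}\to0$ gives
$\delta(C)=h^1(\cO(-\tC))-p_g$, as in \cite[Theorem 1.3]{I}. Moreover $q(\cO(-\tC))=0$, because
$-\ell'_C\in-\cS'$. This proves the formula.

Now let $\cL$ have class $h$ and put $\cN=(\cL_{-\ell'})^{-1}$. Its degree on $E_v$ is $a_v$, so by
largeness $\cN\otimes\omega^{-1}$ has degree at least $2$ on every $E_v$. Let $\beta$ be the blow-up
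of a point of $E$, with exceptional curve $F$. Then $\beta^*(\cN\otimes\omega^{-1})(-2F)$ has
non-negative degree on all exceptional curves. Hence $H^1(\beta^*\cN(-F))=0$ by
Grauert--Riemenschneider, and the point is not a base point of $\cN$.

By Bertini's theorem on each $E_v$, the divisor of a general section of $\cN$ meets $E$
transversally at smooth points. It is the strict transform of the required curve.
\end{proof}

\section{A formula for \texorpdfstring{$\delta$}{delta} via the Hilbert function}\label{sec:formula}

\subsection{The formula}
Fix a type $(\pi,\ell')$ with $r=\sum_va_v$. Number the branches so that the $i$-th one meets
$E_{v(i)}$, and put
\[
R(\nu)=\min_{0\leq l\in L}\Big\{\fh(l)+\sum_{i=1}^r(\nu_i-l_{v(i)})_+\Big\},\qquad
\Lambda(\ell')=\sup_{0\leq l\in L}\{-(\ell',l)-\fh(l)\}.
\]
In local coordinates $(u,z)$ with $E=\{z=0\}$, the $N$-jet of a curvette is given by
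\[
u=\gamma_t(z):=t_0+t_1z+\dots+t_{N-1}z^{N-1}\pmod{z^N}.
\]
The $r$-tuples of such jets, based at distinct points of the prescribed components, form a connected
complex manifold $J_N$. A property holds for the \emph{generic} curve of the type if, for some $N$,
it holds for all curves whose jets lie outside a proper closed analytic subset of $J_N$.

\begin{thm}\label{thm:legendre}
Let $(X,0)$ be any normal surface singularity and $(\pi,\ell')$ any type.
\begin{enumerate}
\item[(a)] Every curve $C$ of this type satisfies $\fh_C\leq R$ and $\delta(C)\geq\Lambda(\ell')$.
\item[(b)] The generic curve of this type satisfies $\fh_C=R$ and $\delta(C)=\Lambda(\ell')$.
\item[(c)] If $a_v=0$ whenever $E_v\subset|\Zc|$, then both equalities hold for every curve of this type.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:every}
Let $C$ be any reduced curve on $X$, and let $\pi$ be a good embedded resolution. For each $i$, blow
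up the point where the $i$-th branch meets the exceptional curve, and repeat this until
$(\Zc)_{v(i)}$ blow-ups have been made on that branch. On the resulting resolution,
\eqref{eq:intro1} and \eqref{eq:intro2} hold for $C$.
\end{cor}

\begin{proof}
Suppose a $2$-form has a pole of order at most $c\geq1$ along $E_v$. After blowing up a point of
$E_v$ which is smooth on $E$, it has a pole of order at most $c-1$ along the new curve. So the new
type satisfies the hypothesis of (c).
\end{proof}

\subsection{Special cases}
\begin{exam}
If $X$ is rational, then $\Zc=0$ and (c) applies to every type. We have
$\fh(l)\leq h^0(\cO_l)=\chi(l)$, with equality for $l\in\cS'$. Replacing $l$ by the cycle of a
general element of $\cF(l)$, which lies in $\cS'$, keeps $\fh(l)$ and does not decrease $-(\ell',l)$.
Hence
\[
\delta(C)=\max_{l\geq0}\{-(\ell',l)-\chi(l)\}=\chi(-\ell')-\min_{l\geq0}\chi(l-\ell').
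\]
Laufer's algorithm shows that the last minimum is $\chi(s_h)$, in agreement with \eqref{eq:rational}.
\end{exam}

\begin{exam}
Suppose that $\Sigma$ is a \RHS\ and that the analytic and topological Poincar\'e series of $\pi$
coincide. This holds for splice quotients on resolutions satisfying the end curve
condition~\cite{N12}. Then $\fh$ is the counting function $Q_0$ of the topological series, and the
generic curve of type $(\pi,\ell')$ has
\[
\delta(C)=\max_{l\geq0}\{-(\ell',l)-Q_0(l)\}.
\]
Its Poincar\'e series and value semigroup are topological as well.
\end{exam}

\subsection{Proof of Theorem~\ref{thm:legendre}}
For a subspace $W\subset\cO_{X,0}$ write $W(l)=W\cap\cF(l)$. The following lemma is proved by
differentiating the curvette, in the spirit of interpolation on curvilinear schemes~\cite{CM}.

\begin{lemma}\label{lem:one}
Let $W\subset\cO_{X,0}$ be finite dimensional, and let $v\in V$ and $N\geq k\geq0$. Every non-empty
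open subset of $E_v$ meets a curvette $\gamma$ such that, for some $0\leq j\leq k$,
\[
\dim\{f\in W:\ord_\gamma f\geq k\}=\dim W(jE_v)-(k-j).
\]
\end{lemma}

\begin{proof}
Work in a chart as above. For $n\leq N$ let $K_n(t)$ be the space of those $f\in W$ whose order on
$\gamma_t$ is at least $n$. On a dense open set $U$ of parameters $t$, all the $K_n$ are holomorphic
subbundles of $U\times W$ of constant rank. We claim that
\begin{equation}\label{eq:claim}
n<N\ \text{ and }\ K_n=K_{n+1}\quad\Longrightarrow\quad K_{n+1}(t)=W((n+1)E_v)\ \text{ for } t\in U.
\end{equation}

Let $f_t$ be a local holomorphic section of $K_{n+1}$. Differentiating
$f_t(\gamma_t(z),z)\equiv0\pmod{z^{n+1}}$ with respect to $t_j$ gives
\[
(\partial_{t_j}f_t)|_{\gamma_t}\equiv-z^j\,(\partial_uf_t)|_{\gamma_t}\pmod{z^{n+1}}.
\]
Suppose that $(\partial_uf_t)|_{\gamma_t}$ has order $p\leq n$ for some $t$. Then
$\partial_{t_{n-p}}f_t\in W$ has order exactly $n$ on $\gamma_t$, which contradicts $K_n=K_{n+1}$.
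So the right-hand side is always zero modulo $z^{n+1}$, and every $\partial_{t_j}f_t$ lies in
$K_{n+1}(t)$.

Therefore $K_{n+1}(t)$ is locally independent of $t$. Each of its elements then has order at least
$n+1$ on all the curves $u=\gamma_t(z)+\tau$ with $\tau$ small, so it is divisible by $z^{n+1}$. The
opposite inclusion is clear, and \eqref{eq:claim} follows.

Now let $j\leq k$ be the largest index such that $j=0$ or $K_{j-1}=K_j$. Then $K_j=W(jE_v)$, and the
rank drops by exactly one at each of the $k-j$ steps from $K_j$ to $K_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:legendre}]
(a) An element of $\cF(l)$ has order at least $l_{v(i)}$ on the $i$-th branch. So membership in
$\cF_C(\nu)$ imposes at most $\sum_i(\nu_i-l_{v(i)})_+$ linear conditions on $\cF(l)$. This gives
$\fh_C\leq R$. Moreover,
\[
\sup_\nu\{|\nu|-R(\nu)\}=\sup_{\nu,\,l}\Big\{\sum_i\min\{\nu_i,l_{v(i)}\}-\fh(l)\Big\}=\Lambda(\ell').
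\]
By \eqref{eq:deltasup}, all the assertions about $\delta$ follow from those about $\fh_C$.

(b) Fix $N\geq1$, a finite dimensional $W\subset\cO_{X,0}$, and $\nu$ with all $\nu_i\leq N$. We
show by induction on $r$ that, outside a proper closed analytic subset of $J_N$,
\begin{equation}\label{eq:ind}
\dim(W\cap\cF_C(\nu))=\max_{0\leq l\leq NE}\Big\{\dim W(l)-\sum_{i=1}^r(\nu_i-l_{v(i)})_+\Big\}.
\end{equation}
The inequality $\geq$ always holds, as in (a). The left-hand side is the dimension of the kernel of
a holomorphic family of linear maps on $J_N$. So it suffices to find one tuple of curvettes for
which $\leq$ holds. The case $r=0$ is trivial.

For $r\geq1$ put $v=v(r)$. Choose the first $r-1$ curvettes so that \eqref{eq:ind} holds for each of
the spaces $W(jE_v)$, $0\leq j\leq N$. Let $W'\subset W$ be the subspace cut out by their $r-1$ order
conditions. Choose the last curvette by applying Lemma~\ref{lem:one} to $W'$ with $k=\nu_r$. Then
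for some $j\leq\nu_r$ and some $0\leq l\leq NE$, with $\bar l=\max\{l,jE_v\}$,
\begin{align*}
\dim(W\cap\cF_C(\nu))&=\dim W'(jE_v)-(\nu_r-j)\\
&=\dim W(\bar l)-\sum_{i<r}(\nu_i-l_{v(i)})_+-(\nu_r-j)\\
&\leq\dim W(\bar l)-\sum_{i\leq r}(\nu_i-\bar l_{v(i)})_+ .
\end{align*}
This proves \eqref{eq:ind}.

Take for $W$ a complement of $\cF(NE)$ in $\cO_{X,0}$. Then $\dim W-\dim W(l)=\fh(l)$ for
$l\leq NE$, and $\dim W-\dim(W\cap\cF_C(\nu))=\fh_C(\nu)$. So the generic curve satisfies
$\fh_C(\nu)=R(\nu)$ for the finitely many $\nu$ with all $\nu_i\leq N$.

By Lemma~\ref{lem:basic} and Proposition~\ref{prop:curve}, $\delta(C)\leq\delta_\Gamma(C)$ for all
curves of the type. Choose $N>2\delta_\Gamma(C)$. For arbitrary $\nu$ put $\nu'_i=\min\{\nu_i,N\}$.
By \eqref{eq:conductor},
\[
\fh_C(\nu)=\fh_C(\nu')+|\nu-\nu'|=R(\nu')+|\nu-\nu'|\geq R(\nu).
\]
Together with (a), this proves (b).

(c) Fix $\nu$. Let $f\in\cF_C(\nu)$ be a general element, and write $\mathrm{div}(f\circ\pi)=l+G$,
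where $l\in L$ and $G$ has no exceptional component. By generality, $\cF_C(\nu)\subset\cF(l)$.

Let $\xi_i$ be the subscheme of length $(\nu_i-l_{v(i)})_+$ of the $i$-th curvette, supported at its
point $p_i$ on $E$. Then $\xi_i\subset G$, and $\cF_C(\nu)$ is the kernel of
\begin{equation}\label{eq:ev}
\cF(l)\longrightarrow\bigoplus_iH^0(\cO_{\xi_i}(-l)).
\end{equation}
It suffices to prove that this map is onto, because then
$\fh_C(\nu)=\fh(l)+\sum_i(\nu_i-l_{v(i)})_+\geq R(\nu)$.

Any element of the target lifts to a section $\sigma$ of $\cO_G(-l)$ whose germs at the points of
$G\cap E$ other than the $p_i$ are zero. Consider the sequence
\[
0\to\cO\xrightarrow{\ f\ }\cO(-l)\to\cO_G(-l)\to0 .
\]
It remains exact on restriction to $\Zc$. No $p_i$ lies on $\Zc$, so $\sigma$ restricts to zero
there. Hence the coboundary of $\sigma$ in $H^1(\cO)$ maps to zero in $H^1(\cO_{\Zc})$. This map is
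bijective, so $\sigma$ lifts to $\cF(l)$, and \eqref{eq:ev} is onto.
\end{proof}

\section{Lattice cohomology and the values of the excess}\label{sec:values}

\subsection{The values form an interval}
For \RHS\ links the next statement follows from \cite{NN1} and \cite[Theorem A]{Nagy}. The proof
below works for every link.

\begin{prop}\label{prop:interval}
The values of the excess on line bundles of class $h$ are exactly $0,1,\dots,e_h$.
\end{prop}

\begin{proof}
Suppose that $k\geq1$ is a value and that $k-1$ is not. Among the bundles of class $h$ with excess
$k$, choose $\cL$ with minimal base cycle $b$. This is possible because base cycles lie in $\cS'$.
Twist so that $\cL=\cL_b$. Then $h^1(\cL)\geq k>0$ by \eqref{eq:eb}.

Let $A>0$ be a minimal cycle with $h^1(A,\cL)=h^1(\cL)$. Let $E_v$ be a component of $A$, with
multiplicity $a$. Since $h^1(A-E_v,\cL)<h^1(A,\cL)$, Serre duality provides a morphism
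$g:\cL|_A\to\omega_A$ which does not vanish identically on $E_v$. Let $f\in H^0(\cL)$ vanish on no
component of $E$. Choose a smooth point $p\in E_v$ of $E$ at which neither $f$ nor $g$ vanishes, and
coordinates $(u,z)$ centred at $p$ with $E=\{z=0\}$. For small $t\in\CC$ put
\[
u_t=u-tz^{a-1},\qquad D_t=\{u_t=0\},\qquad p_t=D_t\cap E,\qquad\cL^t=\cL(D_t-D_0).
\]
Then $x(\cL^t)=b$ and $\cL^0=\cL$.

\emph{Step 1: $e(\cL^t)=k$ for small $t$.} Inside $\cL(D_t)|_A$, the ideals $(u_t)$, $(u)$ and
$(u,z^{a-1})$ define the subsheaves $\cL|_A$, $\cL^t|_A$ and a third subsheaf $\cG$. The sheaf $\cG$
contains each of the other two with colength one. Hence
\[
h^1(\cL^t)\geq h^1(A,\cL^t)\geq h^1(\cG)\geq h^1(\cL)-1 ,
\]
and \eqref{eq:e} with $y=b$ gives $e(\cL^t)\geq k-1$. By \eqref{eq:eZ} and semicontinuity,
$e(\cL^t)\leq k$ for small $t$. The value $k-1$ is excluded by assumption.

\emph{Step 2: $\cL^t$ has a section which does not vanish at $p_t$.} Take $x_0\leq b$ and
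$x_1\geq b+E$ in \eqref{eq:eZ}. By Step~1, $h^0(Z,\cL^t_{x_0})$ is constant. By Grauert's theorem the
image of $f$ extends to a holomorphic family $f_t\in H^0(Z,\cL^t_{x_0})$, and each $f_t$ lifts to
$M(\cL^t)$.

As a section of $\cL_{x_0}$, the element $f$ vanishes along each $E_w$ to order exactly
$(b-x_0)_w<Z_w$. For small $t$ the order of $f_t$ is no larger. Thus $b(\cL^t)\leq b$, and equality
holds by the minimality of $b$. So the lift of $f_t$ is a section of $\cL^t$. By continuity it does
not vanish at $p_t$.

\emph{Step 3: contradiction.} For $t\neq0$ we have $u\notin(u_t)$ in $\cO_{A,p_t}$. So the section of
Step~2 gives a section of $\cG$ which does not lie in $\cL|_A$. Hence $H^1(A,\cL)\to H^1(\cG)$ is
bijective, and by Serre duality $g$ extends to a morphism $\cG\to\omega_A$. In local trivializations
this means $z^{a-1}g\in(u_t)$ in $\cO_{A,p_t}$, that is, $g(p_t)=0$. This is false for small $t$.
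\end{proof}

\subsection{The upper bound}
The following argument is a variant of N\'emethi's estimate along paths \cite[\S6]{N08}.

\begin{prop}\label{prop:upper}
$e_h\leq\rho_h$.
\end{prop}

\begin{proof}
Let $\cL$ have class $h$, and let $y,y'$ be adjacent vertices of $L'_h$. Then
\[
q(\cL_{y'})-q(\cL_y)\leq w(y,y')-\chi(y).
\]
Indeed, if $y'=y+E_v$, the left-hand side is at most $h^0(E_v,\cL_y)\leq c_{g_v}(-(y,E_v))$. If
$y'=y-E_v$, it is non-positive.

Let $x_0,x_1$ be as in \eqref{eq:eZ}, and let $x_0=y_0,\dots,y_s=x_1$ be a walk along edges. Summing
the inequalities gives
\begin{equation}\label{eq:walk}
q(\cL_{x_1})\leq\sum_{n\in m_h+\NN}\#\{i<s:\chi(y_i)\leq n<w(y_i,y_{i+1})\}.
\end{equation}
The $n$-th summand counts the maximal subwalks contained in $S_n$, except the one containing $y_s$,
if there is one.

Record how many edges of each weight a walk uses, and compare two walks at the largest weight where
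these numbers differ. This is a well-ordering of the records, so we can choose a minimal walk from
$x_0$ to $x_1$. For this walk, distinct maximal subwalks in $S_n$ lie in distinct components of $S_n$.
Otherwise the part between them, which contains an edge of weight greater than $n$, could be replaced
by a walk in $S_n$.

So the $n$-th summand in \eqref{eq:walk} is at most $b_0(S_n)$, and it is at most $b_0(S_n)-1$ when
$n\geq\chi(x_1)$. Therefore $q(\cL_{x_1})\leq\rho_h+\chi(x_1)-m_h$. Since $h^1(\cL_{x_1})=0$, this
says that $e(\cL)\leq\rho_h$.
\end{proof}

\subsection{The converse}

\begin{lemma}\label{lem:special}
Let $x\in L'$ and $0<A\in L$. If $(x+A-Z_K,E_v)\geq0$ for every $E_v\subset|A|$, then there is a line
bundle $\cL$ with $x(\cL)=x$ and $H^1(\cL)\neq0$.
\end{lemma}

\begin{proof}
Choose a curvette $D_v$ on each $E_v$, and put
\[
D=\sum_{v\in V}(x+A-Z_K,E_v)\,D_v,\qquad\cL=\omega(A-D).
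\]
Then $x(\cL)=x$. The curvettes with negative coefficient miss $|A|$, so $H^0(A,\cO(D))\neq0$. This
space is dual to $H^1(A,\cL)$, which is a quotient of $H^1(\cL)$.
\end{proof}

\begin{thm}\label{thm:converse}
If $e_h=0$, then $\rho_h=0$ and $m_h=\chi(s_h)$. If in addition all $g_v=0$, then every $S_n$ is
contractible.
\end{thm}

\begin{proof}
Let $x\in L'_h$ be maximal among the cycles with $\chi(x)=m_h$. By \eqref{eq:e}, every line bundle
$\cL$ with $x(\cL)=x$ has $H^1(\cL)=0$. By Lemma~\ref{lem:basic}, the same holds when
$x(\cL)=Z_K-x$. Applying Lemma~\ref{lem:special} to $x$ and to $Z_K-x$, we obtain:
\begin{enumerate}
\item[(i)] for every $0<A\in L$ there is $E_v\subset|A|$ with $(x+A-Z_K,E_v)<0$;
\item[(ii)] for every $0<B\in L$ there is $E_v\subset|B|$ with $(x-B,E_v)>0$.
\end{enumerate}

Let $y\in L'_h$, and write $y=x+A-B$ with $A,B\geq0$ having no common component. If $A>0$, take $v$
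as in (i). Since $(B,E_v)\geq0$, we have $(y-Z_K,E_v)<0$. So the edge $[y-E_v,y]$ has degree greater
than $E_v^2-(Z_K,E_v)=2g_v-2$. By \eqref{eq:weights} its weight is $\chi(y)$.

If $A=0$ and $B>0$, take $v$ as in (ii). Then $[y,y+E_v]$ has negative degree, and again its weight
is $\chi(y)$.

In both cases we have moved one step closer to $x$ inside $S_{\chi(y)}$. By induction $y$ is
connected to $x$ in $S_{\chi(y)}$. Hence every $S_n$ is connected, and $\rho_h=0$.

If $(x,E_v)>0$ for some $v$, then $\chi(x+E_v)\leq\chi(x)$, against the choice of $x$. So $x\in\cS'$
and $x\geq s_h$. If $x-s_h>0$, then (ii) gives $(s_h,E_v)>0$ for some $v$, which is impossible. Thus
$x=s_h$.

Finally, suppose that all $g_v=0$. Then a cube lies in $S_n$ if and only if its vertices do. We use
retractions as in \cite[\S3.2]{N08}. Consider a rectangle $[x-B,x+A]$ with $A>0$ and $B\geq0$, and
take $v$ as in (i). The computation above shows that $\chi(y-E_v)\leq\chi(y)$ for every vertex $y$ of
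the rectangle with $y_v=(x+A)_v$. So $S_n\cap[x-B,x+A]$ deformation retracts onto
$S_n\cap[x-B,x+A-E_v]$. Once $A=0$, property (ii) shrinks $B$ in the same way. Starting from a
rectangle which contains $S_n$, we contract $S_n$ to $x$.
\end{proof}

\section{Application to invariants of curves on normal surface singularities}\label{sec:appl}

\subsection{}
We now combine the previous sections.

\begin{thm}\label{thm:range}
Let $(X,0)$ be a normal surface singularity and $h\in H$. Every reduced curve $C$ of class $h$
satisfies
\[
\delta_\Gamma(C)-p_g\leq\delta(C)\leq\delta_\Gamma(C)-p_g+e_h ,
\]
and on each large type of class $h$ every integer in this range occurs. Moreover,
\[
\min\{1,\rho_h\}\leq e_h\leq\min\{p_g,\rho_h\}.
\]
\end{thm}

\begin{proof}
The first sentence follows from Propositions~\ref{prop:curve} and~\ref{prop:interval}. The second
follows from Lemma~\ref{lem:basic}, Proposition~\ref{prop:upper} and Theorem~\ref{thm:converse}.
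\end{proof}

\begin{thm}\label{thm:main}
For a normal surface singularity $(X,0)$ and $h\in H$, the following are equivalent:
\begin{enumerate}
\item $\delta$ is constant on every type of class $h$;
\item $\delta$ is constant on some large type of class $h$;
\item $\HH^0_\red(\Gamma,h)=0$;
\item $A_{X,0}$ takes the same value on all reduced curves of class $h$.
\end{enumerate}
If they hold, then every reduced curve $C$ of class $h$ satisfies
\begin{align*}
\delta(C)&=\chi(Z_K+\ell'_C)-\chi(s_{[Z_K+\ell'_C]})-p_g,\\
A_{X,0}(C)&=\chi(s_{[Z_K+\ell'_C]})+p_g=\chi(s_{[-\ell'_C]})+p_g .
\end{align*}
\end{thm}

\begin{proof}
Clearly (1) implies (2). By Theorem~\ref{thm:range}, both (2) and (3) are equivalent to $e_h=0$. If
$e_h=0$, then $A_{X,0}(C)=m_h+p_g$ by Proposition~\ref{prop:curve}, which gives (4). Since
$\chi(-\ell'_C)$ depends only on the type, (4) implies (1).

Finally, $e_{[Z_K]-h}=e_h=0$. So Theorem~\ref{thm:converse} gives
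$\chi(s_h)=m_h=m_{[Z_K]-h}=\chi(s_{[Z_K]-h})$, and the formulae follow.
\end{proof}

\begin{cor}\label{cor:rational}
The delta invariant is constant on every type if and only if $(X,0)$ is rational. If $X$ is not
rational, then each large type of class $0$ contains two curves whose delta invariants differ by
$p_g+m_0\geq1$.
\end{cor}

\begin{proof}
If $p_g=0$, then all $e_h$ vanish. In general $e(\cO)=p_g+m_0$, so by Theorem~\ref{thm:range} it
remains to show that $e(\cO)=0$ implies $p_g=0$.

Take $x\in L$ with $\chi(x)=m_0$. If $e(\cO)=0$, then $q(\cO(-x))=0$. So $1\in H^0(\cO(-x))$, and
$x=-B$ with $B\geq0$. Since $H^1(\omega)=0$, formula \eqref{eq:RR} gives
$m_0=\chi(Z_K+B)=h^0(B,\omega)\geq0$. Hence $p_g=-m_0\leq0$.
\end{proof}

\subsection{Rational homology sphere links}
Assume now that $\Sigma$ is a \RHS. Let $r_h\in L'_h$ be the cycle with coefficients in $[0,1)$, and
let $\cO(-y)$, $y\in L'$, denote the natural line bundles. The space $H^0(\cO(-r_h))$ is the
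$h$-eigenspace of the local ring of the universal abelian cover, so $q(\cO(-r_h))=0$. Following
\cite[\S3]{II}, we have
\[
\kappa_X(C)=q(\cO(-Z_K-\ell'_C)),\qquad\kappa_\Gamma(C)=Q_{[Z_K+\ell'_C]}(Z_K+\ell'_C),
\]
where $Q$ is the counting function of the topological Poincar\'e series. Put
$\varepsilon_h=\sum_i(-1)^i\rank\HH^i_\red(\Gamma,h)$. We use the following results.
\begin{itemize}
\item The normalized Seiberg--Witten invariant is
$\mathfrak{sw}^{\rm norm}_h=\chi(r_h)-m_h+\varepsilon_h$ \cite{N11}.
\item For $C$ of class $h$ one has
$\kappa_\Gamma(C)=\chi(-\ell'_C)-\chi(r_h)+\mathfrak{sw}^{\rm norm}_h$. This is the twisted duality of
\cite[\S5.4]{II}, combined with the formula of \cite{N11} for the quasi-polynomial of $Q_h$.
\item If $X$ is weighted homogeneous, then $h^1(\cO(-r_h))=\mathfrak{sw}^{\rm norm}_h$ \cite{N12}, and
$\HH^i_\red(\Gamma,h)=0$ for $i\geq1$ \cite[\S4]{N08}.
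\item Lattice homology agrees with Heegaard Floer homology \cite{Zemke}. Hence
$\dim HF_\red(\Sigma,\mathfrak s_h)=\sum_{n,i}\dim\widetilde H_i(S_n,\mathbb F_2)$.
\end{itemize}

\begin{cor}\label{cor:QHS}
Let $\Sigma$ be a \RHS\ and $h\in H$.
\begin{enumerate}
\item[(a)] The conditions of Theorem~\ref{thm:main} hold if and only if
$HF_\red(\Sigma,\mathfrak s_h)=0$.
\item[(b)] Every reduced curve satisfies $\delta(C)\leq\delta_\Gamma(C)\leq\kappa_X(C)$. The conditions
of Theorem~\ref{thm:main} hold if and only if $\delta(C)+p_g=\kappa_X(C)=\kappa_\Gamma(C)$ for all $C$
of class $h$.
\item[(c)] On any type of class $h$, the delta invariant takes at most
$1+\dim HF_\red(\Sigma,\mathfrak s_h)$ values. If $X$ is weighted homogeneous, then $e_h=\rho_h$, and
this bound is attained on every large type.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\rho_h\leq\dim HF_\red(\Sigma,\mathfrak s_h)$. If $\rho_h=0$, then $e_h=0$, and all $S_n$ are
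contractible by Theorem~\ref{thm:converse}. This proves (a) and the first claim of (c).

By \eqref{eq:e}, Grauert--Riemenschneider vanishing and the results above,
\[
\kappa_X(C)=\delta_\Gamma(C)+e(\cO(-Z_K-\ell'_C)),\qquad\kappa_\Gamma(C)=\delta_\Gamma(C)+\varepsilon_h .
\]
This gives the inequalities in (b). If $\rho_h=0$, both correction terms vanish and
$\delta(C)=\delta_\Gamma(C)-p_g$. Conversely, $\kappa_X(C)$ depends only on the type, so the equality
$\delta+p_g=\kappa_X$ implies condition (1).

If $X$ is weighted homogeneous, then $e(\cO(-r_h))=\varepsilon_h=\rho_h$. Also
$\rho_h=\dim HF_\red(\Sigma,\mathfrak s_h)$, since the higher cohomology vanishes. Now
Theorem~\ref{thm:range} completes (c).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Elliptic singularities}
If $X$ is elliptic, then $m_0=0$ and $e_0=e(\cO)=p_g$. So $\delta$ takes all the $p_g+1$ values
$\delta_\Gamma-p_g,\dots,\delta_\Gamma$ on each large type of class $0$. Since elliptic singularities
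exist for every $p_g\geq1$, both of the bounds $\delta_\Gamma-p_g\leq\delta\leq\delta_\Gamma$ are sharp
for every geometric genus.

Let $X$ be minimally elliptic, that is, Gorenstein with $p_g=1$. Then every reduced curve satisfies
\[
\delta(C)=\begin{cases}\delta_\Gamma(C)&\text{if $C$ is Cartier},\\
\delta_\Gamma(C)-1&\text{otherwise.}\end{cases}
\]
To see this, work on the minimal resolution, where $\omega=\cO(-Z_K)$ and $Z_K\geq E$. Suppose that
$e(\cL)=1$, and let $f$ be a general section of $\cL_b$. By \eqref{eq:eb} and the proof of
Lemma~\ref{lem:basic}, $f$ induces a bijection $H^1(\cO)\to H^1(\cL_b)$. By Grauert--Riemenschneider
both groups can be computed on $Z_K$. Dually, $f:H^0(Z_K,\cL_b^{-1})\to H^0(\cO_{Z_K})$ is bijective.
So $f$ has no zero on $E$, and $\cL_b$ is trivial. In particular, the conditions of
Theorem~\ref{thm:main} hold for every $h\neq0$.

Consider $X=\{x^2+y^3+z^7=0\}$, and let $E_4$ be the $(-7)$-curve of its minimal good resolution. The
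type $E_4^*$ contains both a smooth curve and the cusp $\{z=0\}$ \cite[\S7.3]{II}. Since $z$ has order
$1$ along $E_4$, we have $\fh(kE_4)\geq k$ and $\Lambda(E_4^*)=0$. So the hypothesis in
Theorem~\ref{thm:legendre}(c) cannot be dropped.

The coefficient of $E_4$ in $\Zc=Z_K$ is $1$, so Corollary~\ref{cor:every} asks for one blow-up. For
the cusp, $x,y,z$ have orders $3,2,2$ along the new curve $F$. Thus $\fh(2F)=1$ and $\fh(kF)\geq k-1$,
and \eqref{eq:intro1} gives the correct value $\delta=1$.

\subsection{Cones}\label{ex:cones}
Let $X$ be the cone over a smooth curve $E$ of genus $g$, polarized by a line bundle of degree $d$. The
degrees of the edges in the class of $rE^*$ are the integers congruent to $-r$ modulo $d$. Hence the
conditions of Theorem~\ref{thm:main} hold for this class if and only if none of these integers lies in
$[0,2g-2]$.

Now take the canonical cones over non-hyperelliptic curves of genus $5$. They all have the same graph,
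the same Hilbert function, and $p_g=6$. In the class $h$ of the type $3E^*$, the function $\chi$ is
minimal at $x=-3E^*+E$. The bundles $\cL_{x-E},\cL_x,\cL_{x+E}$ have degrees $-3,5,13$ on $E$. It
follows that $q(\cL_x)=0$ and $e(\cL)=h^1(E,\cL_x)$.

A curve $C$ of type $3E^*$ through the points $p_1,p_2,p_3\in E$ has $\delta_\Gamma(C)=7$. Therefore
\[
\delta(C)=1+h^0(E,\cO_E(p_1+p_2+p_3)).
\]
If $E$ is not trigonal, then $e_h=1$ and $\delta$ is constant on this type. If $E$ is trigonal, then
$e_h=2$ and $\delta$ takes the values $2$ and $3$. So $\Gamma$ and $\fh$ determine neither $e_h$ nor
whether $\delta$ is constant on a given type which is not large.

\subsection{A type whose values have a gap}
Let $X$ be the cone over a curve $E$ of genus $3$, polarized by $\cO_E(p)$, where $p$ is not a
Weierstrass point. Consider the type $E^*$. The homogeneous function of degree one has order $1$ on
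every curvette which avoids $p$, so such curves have $\delta=0$.

On a curvette through $p$ this function has some order $n\in\{2,3,\dots,\infty\}$, and every such $n$
occurs. The only homogeneous functions of degree at most $3$ are multiples of its powers. In every
degree $k\geq4$ there is a function of order exactly $k$ on the curvette. So the value semigroup
consists of the multiples of $n$ and all integers $k\geq4$.

The values of $\delta$ on this type are therefore $0$, $2$ and $3$. Thus the values on a type which is
not large need not form an interval.

\end{document}
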